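# A short proof of the generic completeness of Pointwise Distance Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pointwise Distance Distribution (PDD) of a periodic point set records the distances from each point to its nearest neighbors. Widdowson and Kurlin showed that a generic periodic set is determined under isometry by its lattice, its motif size, and a PDD that extends beyond twice the covering radius of the lattice.

We give a short, self-contained proof with the same bound in every dimension. Any two rows of the PDD determine the difference of their points up to sign modulo the lattice, and a cancellation in the quotient group makes all signs agree.

The proof needs fewer genericity conditions and gives uniqueness even among non-generic sets. The same lemmas show that almost every motif is reconstructible over any fixed lattice, however symmetric.

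**Key words.** isometry classification, periodic point set, generic completeness, unlabeled distances

**MSC codes.** 51N20, 52C07, 74E15

## 1. Introduction: motivation, the reconstruction problem, and contributions

This paper simplifies the proof of the main completeness result of Widdowson and Kurlin [1, Theorem 5.8], which first appeared in [2, Theorem 4.4]. A crystal can be described by many different cells and coordinates, so crystals are compared through isometry invariants. The theorem explains why one such invariant, together with a lattice, suffices to identify a generic crystal.

**Definition 1.1** (lattice, covering radius, periodic set). A *lattice* $\Lambda\subset\mathbb R^n$ is the group generated by a basis of $\mathbb R^n$. Its *covering radius* is $R=\max_{x\in\mathbb R^n}\min_{v\in\Lambda}|x-v|$. We write $x\equiv y$ if $x-y\in\Lambda$. A *motif* consists of points $p_1,\dots,p_m$ with $p_i\not\equiv p_j$ for $i\ne j$. It defines the *periodic set* $S=\{p_1,\dots,p_m\}+\Lambda$.

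**Definition 1.2** (Pointwise Distance Distribution). The *row* of $p_i$ lists the $k$ smallest distances from $p_i$ to other points of $S$, in increasing order and with repetitions. The invariant $\mathrm{PDD}(S;k)$ is the unordered collection of these rows, where $l$ equal rows are stored once with weight $l/m$. We call $k$ *sufficient* if the last entry of every row exceeds $2R$.

When $m$ is known, the weights recover all $m$ rows. If $k$ is sufficient, each row contains all distances up to $2R$ from its point. The difficulty is that a row does not say which neighbor gave which distance.

**Problem 1.3** (reconstruction of a periodic set). Given $\Lambda$, $m$, and $\mathrm{PDD}(S;k)$ for a sufficient $k$, find a periodic set with these data, and prove that every such set is isometric to $S$.

**Contributions.** Theorem 4.3 solves Problem 1.3 for the distance-generic sets of [1]. The proof in [1] follows a search through lexicographically ordered distances and justifies each choice made by that search. We instead compare two sets with equal invariants in the group $\mathbb R^n/\Lambda$. Two of the three original genericity conditions then shrink or disappear: we need neither non-orthogonality nor the exclusion of distances in the ratio $1:2$.

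The remaining condition, on intersections of spheres, has no nontrivial examples if its printed wording is read literally. We take it in the form used by the proof in [1], as explained in section 4. Theorem 5.2 shows that our hypotheses hold almost everywhere, and extends the conclusion to almost all motifs over every lattice. No result of [1] or [2] is used.

## 2. Review of past approaches to reconstruction from unlabeled distances

This section describes the closest results and the ideas taken from them.

**Finite sets.** Boutin and Kemper [3] proved that a generic finite set is determined by its unlabeled pairwise distances. Their argument rests on a general principle: a polynomial relation satisfied at a generic point is an identity. This principle also justifies echo sorting [4] and unlabeled trilateration [5]. We apply it in section 5.

**Periodic sets.** Edelsbrunner, Heiss, Kurlin, Smith, and Wintraecken [6] proved the generic completeness of a different invariant, the density fingerprint, in $\mathbb R^3$. For the PDD, the only proofs known to us are the two versions of one argument in [1, 2]. From that argument we keep the ideas of deleting lattice distances, comparing two rows, and locating a point by $n+1$ distances.

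**Geometry of lattices.** It is classical that $\Lambda$ has $n$ linearly independent vectors of length at most $2R$; see [7, Chapter 7]. Lemma 3.4 adapts the usual midpoint argument to balls with arbitrary centers.

## 3. Distance lists and the rows of the PDD

This section splits each row into parts that correspond to pairs of motif points. All lists are multisets, and their unions, intersections, and inclusions respect multiplicities.

**Definition 3.1** (distance list). For $x\in\mathbb R^n$, the list $D(x)$ has one entry $|x-v|$ for each $v\in\Lambda$ with $|x-v|\le 2R$.

This list is finite and non-empty. It does not change if $x$ is negated or shifted by a lattice vector.

**Definition 3.2** (weakly generic set). A periodic set $S=\{p_1,\dots,p_m\}+\Lambda$ is *weakly generic* if the following conditions hold.

(3.2a) The lists $D(p_i-p_j)$ for different pairs $\{i,j\}$, $i\ne j$, have no common entries.

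(3.2b) For $i\neq j$, if $D(x)=D(p_i-p_j)$, then $x\equiv\pm(p_i-p_j)$.

Lemma 4.2 will derive these conditions from the hypotheses of [1]. Independently, Theorem 5.2 will prove them for almost all periodic sets.

**Lemma 3.3** (splitting of rows). *Let $S$ satisfy* (3.2a) *and let $k$ be sufficient. If $Q=\{q_1,\dots,q_m\}+\Lambda$ has $\mathrm{PDD}(Q;k)=\mathrm{PDD}(S;k)$, then its motif can be numbered so that $D(q_i-q_j)=D(p_i-p_j)$ for all $i\ne j$.*

*Proof.* Number the points so that $p_i$ and $q_i$ have the same row. Keep the entries up to $2R$, and delete one entry $|v|$ for each $v\in\Lambda$ with $0<|v|\le 2R$. The remaining list is
$$E_i=\biguplus_{j\ne i}D(p_i-p_j)=\biguplus_{j\ne i}D(q_i-q_j).$$
By (3.2a), $E_i\cap E_j=D(p_i-p_j)$. The list $D(q_i-q_j)$ lies in both $E_i$ and $E_j$, so it lies in $D(p_i-p_j)$. The two unions above are equal, hence none of these inclusions is strict. ∎

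The next lemma is the reason for the radius $2R$. Fix once and for all vectors $v_1,\dots,v_n\in\Lambda$ such that each $v_s$ is a shortest lattice vector outside the linear span of $v_1,\dots,v_{s-1}$.

**Lemma 3.4** (lattice points near any point). *Let $0$ be a closest lattice point to $x\in\mathbb R^n$.*

(a) *If $H$ is a proper subgroup of $\Lambda$ and $v$ is a shortest vector of $\Lambda\setminus H$, then $|x-v|\le 2R$ or $|x+v|\le 2R$.*

(b) *After changing the signs of some $v_s$, we have $|x-v_s|\le 2R$ for $s=1,\dots,n$.*

(c) *The lattice points within distance $2R$ of $x$ generate $\Lambda$.*

*Proof.* (a) Choose $w\in\Lambda$ within distance $R$ of $(x+v)/2$ and put $u=v-w$. Then $|x+u-w|\le 2R$. Since $u+w\notin H$, one of $u,w$ is outside $H$ and has length at least $|v|$. The parallelogram law gives
$$\begin{aligned}
|x+u-w|^2+|x+v|^2&=2|x+u|^2+2|w|^2,\\
|x+u-w|^2+|x-v|^2&=2|x-w|^2+2|u|^2.
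\end{aligned}$$
Both $|x+u|$ and $|x-w|$ are at least $|x|$. Hence one right-hand side is at least $2|x|^2+2|v|^2=|x+v|^2+|x-v|^2$. So $|x-v|$ or $|x+v|$ is at most $|x+u-w|\le 2R$.

(b) Apply (a) to $H=\Lambda\cap\mathrm{span}(v_1,\dots,v_{s-1})$.

(c) If these points generated a proper subgroup $H$, part (a) would give one of them outside $H$. ∎

**Corollary 3.5** (finite search). *For any periodic set $S$ and sufficient $k$, a finite search finds a periodic set with the given $\Lambda$, $m$, and $\mathrm{PDD}(S;k)$.*

*Proof.* Place the point of any one row at the origin. Shift every other motif point $x$ by a lattice vector so that $0$ is a closest lattice point to $x$. By Lemma 3.4(b), for a suitable choice of signs of $v_1,\dots,v_n$, the row contains $d_0=|x|$ and all $d_s=|x-v_s|$. Hence $x$ solves one of the finitely many nonsingular linear systems
$$2\,x\cdot v_s=|v_s|^2+d_0^2-d_s^2,\qquad s=1,\dots,n. \tag{1}$$
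Test all motifs formed by $0$ and $m-1$ such solutions. ∎

Problem 1.3 is now reduced to uniqueness.

## 4. Generic completeness for periodic sets

This section recalls the hypotheses of [1] and proves the main theorem. These hypotheses involve two notions that we need only for Lemma 4.2. The open *Voronoi domain* $V$ consists of the points strictly closer to $0$ than to any other lattice point. The *neighbor set* $N(\Lambda)$ of [1, Definition 5.4] consists of all nonzero lattice points in a certain ball around $0$, which is large enough for $N(\Lambda)$ to span $\mathbb R^n$. The exact radius will not matter.

**Definition 4.1** (distance-generic set, after [1, Definition 5.6]). A periodic set $S$ is *distance-generic* if the following conditions hold.

(4.1a) Suppose that two pairs of points of $S$ have the same distance, at most $2R$, and are not $\Lambda$-translates of each other. Then the two points in each pair differ by a lattice vector.

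(4.1b) Place the origin at any point of $S$, and let $q\in S\cap V$ be nonzero. Take linearly independent $u_1,\dots,u_n\in N(\Lambda)$ and distinct entries $d_1,\dots,d_n$ of $D(q)$. Then no point $x\in V$ other than $\pm q$ satisfies $|x|=|q|$ and $|x-u_s|=d_s$ for all $s$.

Condition (4.1a) is the case $l=1$ of (5.6b) in [1]. We have omitted the case $l=2$ and the non-orthogonality condition (5.6a).

Condition (4.1b) is (5.6c) as the proof of [1, Theorem 5.8] applies it. That proof puts the origin at the point of the first row, which is arbitrary because rows are unordered. It then tries as radii the distances shared by the rows of $0$ and $q$, and identifies a common point of the spheres in $V$ with $\pm q$.

Some rewording of (5.6c) is unavoidable. Its printed form lets the spheres meet only for one list of radii, called the basis distances of $q$. However, the spheres with centers $0,v_1,\dots,v_n$ and radii $|q|,|q-v_1|,\dots,|q-v_n|$ meet at $q$ for every choice of signs of the $v_s$. These radii change when we reverse a vector $v_s$ that is not orthogonal to $q$. The literal reading therefore leaves only the trivial case $m=1$.

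**Lemma 4.2** (comparison of hypotheses). *Every distance-generic set is weakly generic.*

*Proof.* The entries of the lists $D(p_i-p_j)$, $i<j$, come from pairs of points that are not $\Lambda$-translates of each other and do not differ by lattice vectors. By (4.1a), all these entries are distinct. In particular, (3.2a) holds.

Let $D(x)=D(p_i-p_j)$ and place the origin at $p_j$. Shift $x$ and $q=p_i-p_j$ by lattice vectors so that $0$ is a closest lattice point to each of them. The smallest entry of their common list is $|x|=|q|$. It occurs only once, so $x,q\in V$.

Since $N(\Lambda)$ spans $\mathbb R^n$, it contains a vector outside $\mathrm{span}(v_1,\dots,v_{s-1})$. The vector $v_s$ is no longer than this one, so $\pm v_s\in N(\Lambda)$. With the signs from Lemma 3.4(b), the numbers $|x-v_s|$ are distinct entries of $D(x)=D(q)$. Then (4.1b) gives $x=\pm q$. ∎

**Theorem 4.3** (generic completeness of the PDD). *Let $S\subset\mathbb R^n$ be a distance-generic, or just weakly generic, periodic set with a lattice $\Lambda$ and $m$ motif points. Let the last entry of every row of $\mathrm{PDD}(S;k)$ exceed $2R$. Then $S$ can be reconstructed under isometry from $\Lambda$, $m$, and $\mathrm{PDD}(S;k)$. Every periodic set $Q$ with these data, generic or not, is isometric to $S$.*

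*Proof.* By Corollary 3.5, it suffices to prove the last claim. Number the motif of $Q$ as in Lemma 3.3, and translate both sets so that $p_1=q_1=0$. By (3.2b),
$$q_i\equiv\pm p_i\quad\text{and}\quad q_i-q_j\equiv\pm(p_i-p_j)\qquad\text{for all } i,j.$$
Suppose that $Q$ is neither $S$ nor $-S$. Then there are indices $i,j$ such that
$$q_i\equiv p_i\not\equiv-p_i\quad\text{and}\quad q_j\equiv-p_j\not\equiv p_j.$$
Hence $p_i+p_j\equiv\pm(p_i-p_j)$. The plus sign gives $p_j\equiv-p_j$, and the minus sign gives $p_i\equiv-p_i$. Both are contradictions, so $Q=\pm S$. ∎

The reconstruction can also proceed one point at a time. The lists $D(p_j)=E_1\cap E_j$ and systems (1) give every $p_j$ up to sign. Fix the sign of one point $p_i\not\equiv -p_i$, if there is any. By the cancellation above, the known list $D(p_i-p_j)=E_i\cap E_j$ then determines each $p_j$ modulo $\Lambda$.

**Example 4.4** (a periodic sequence). The set $S=\{0,1,4\}+10\mathbb Z$ has $2R=10$. Its rows give $E_1=\{1,4,6,9\}$, $E_2=\{1,3,7,9\}$, and $E_3=\{3,4,6,7\}$. The intersections $E_1\cap E_2=\{1,9\}$ and $E_1\cap E_3=\{4,6\}$ give $p_2\equiv\pm1$ and $p_3\equiv\pm4$. Opposite signs would produce the list $D(5)=\{5,5\}$ instead of $E_2\cap E_3=\{3,7\}$.

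**Remark 4.5** (a single origin). If (4.1b) is assumed only for the origin $p_1=0$, the proof still gives $q_j\equiv\pm p_j$. Choose all $p_j$ in $V$, so that $|p_i+p_j|\le 2R$. The signs then agree provided that $|p_i+p_j|\notin D(p_i-p_j)$ for $1<i<j$. This is the test needed in the last step of the proof in [1]. Non-orthogonality separates $|p_i+p_j|$ from the single entry $|p_i-p_j|$, and we do not claim that it handles the other entries.

## 5. Completeness for almost all motifs over any lattice

This section proves that the hypotheses of Theorem 4.3 are generic, which replaces [1, Lemma 5.7], and also covers symmetric lattices. "Almost all" refers to Lebesgue measure. The zeros of a nonzero polynomial form a null set. Hence, among any countable family of polynomial equations, almost every point satisfies only the identities.

Let $G$ be the finite group of orthogonal maps that preserve $\Lambda$.

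**Lemma 5.1** (a generic point is determined by its list). *For any lattice $\Lambda$ and almost all $p\in\mathbb R^n$, the equality $D(x)=D(p)$ implies that $x\equiv g(p)$ for some $g\in G$.*

*Proof.* We may assume that $0$ is a closest lattice point to $x$. The set $F$ of lattice points within distance $2R$ of $x$ contains $0$ and generates $\Lambda$ by Lemma 3.4(c). For each $v\in F$, choose $f(v)\in\Lambda$ with $|x-v|^2=|p-f(v)|^2$.

Subtract the equation for $v=0$ from the equations for $n$ linearly independent vectors of $F$. The terms $|x|^2$ and $|p|^2$ cancel, so $x=h(p)$ for an affine map $h$ determined by $F$, $f$, and the chosen vectors. Thus $z=p$ satisfies
$$|h(z)-v|^2=|z-f(v)|^2\qquad\text{for all } v\in F.$$

Only countably many equations arise in this way. So for almost all $p$, those satisfied by $p$ are identities in $z$. Their quadratic terms show that $h(z)=g(z)+b$ for an orthogonal map $g$. Setting $z=f(v)$ gives $h(f(v))=v$, so $F\subset g(\Lambda)+b$.

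Since $0\in F$, we have $b\in g(\Lambda)$. Then $g(\Lambda)$ contains $F$ and hence $\Lambda$. These two lattices have the same cell volume, so they coincide. Therefore $g\in G$ and $x=g(p)+b\equiv g(p)$. ∎

**Theorem 5.2** (almost all periodic sets are reconstructible).

(a) *For every lattice $\Lambda$ and every $m$, the conclusion of Theorem 4.3 holds for almost all motifs $(p_1,\dots,p_m)\in\mathbb R^{nm}$.*

(b) *For almost all bases of $\Lambda$, almost all motifs define weakly generic sets. In particular, any periodic set becomes weakly generic after an arbitrarily small perturbation of its basis and motif.*

*Proof.* (a) For $u,v\in\Lambda$, consider the equations
$$|p_i-p_j-u|^2=|p_a-p_b-v|^2\qquad\text{for different pairs }\{i,j\},\ \{a,b\}, \tag{2}$$
$$|g(p_i-p_1)-g'(p_j-p_1)-u|^2=|p_i-p_j-v|^2\qquad\text{for } 1<i<j \text{ and } g\ne g' \text{ in } G. \tag{3}$$
None of them is an identity, because the terms bilinear in $p_i,p_j$ differ on the two sides. So almost every motif satisfies none of these equations, and has all differences $p_i-p_j$, $i\ne j$, outside the null set of Lemma 5.1. Fix such a motif. It satisfies (3.2a) because all equations (2) fail.

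Let $Q$ have the same data as $S$. Number its motif as in Lemma 3.3 and translate so that $p_1=q_1=0$. By Lemma 5.1, $q_i\equiv g_i(p_i)$ with $g_i\in G$ for $i>1$. If $g_i\ne g_j$ for some $1<i<j$, any entry of $D(q_i-q_j)=D(p_i-p_j)$ gives an equation (3), which is excluded. Hence all $g_i$ equal one map $g$, and $Q=g(S)$. Corollary 3.5 provides the reconstruction.

(b) In a basis of $\Lambda$ with Gram matrix $A$, an element of $G$ is an integer matrix $U$ with $U^TAU=A$. If this equation is an identity in the basis vectors, it also holds for $A=cc^T$ with any $c\in\mathbb R^n$. Then $U^Tc=\pm c$ for every $c$, so $U=\pm I$. Thus $G=\{\pm I\}$ for almost all bases. For these bases, Lemma 5.1 gives (3.2b) for the motifs chosen in (a). ∎

## 6. Discussion

The proof of Theorem 4.3 consists of one intersection of rows, one application of the parallelogram law, and one cancellation modulo the lattice. It never orders the motif points by distance or selects a lexicographically smallest list. The Voronoi domain and the neighbor set serve only to connect our hypotheses with those of [1].

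Theorem 5.2(a) applies to cubic and hexagonal lattices, which the original condition on distinct distances excludes. As in [1], the lattice remains part of the input, and no claim is made for motifs in special position, which include many real crystals.
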